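\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Bp}[1]{\Big(#1\Big)}


\begin{document}

\title{Four functions inequalities without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halikias, Klartag and Slomka proved a four functions inequality for operations on $\ZZ^n$ that are translation equivariant and monotone in the sense of Knothe. We show that translation equivariance alone suffices, on every abelian group and also for Haar measure, and that the inequality holds pointwise for convolutions. We then extend their theorem to any number of functions with weights, where monotonicity turns out to be needed.
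\end{abstract}

\maketitle

\section{Introduction}

Several basic inequalities of probability and geometry have the following form. One is given an abelian group $G$, an operation $T:G\times G\to G$, and functions $f,g,h,k:G\to[0,\infty)$ with
\begin{equation}\label{eq:hyp}
f(x)g(y)\le h\big(T(x,y)\big)\,k\big(x+y-T(x,y)\big)\qquad\forall x,y\in G,
\end{equation}
and one concludes that
\begin{equation}\label{eq:concl}
\Bp{\sum_{x\in G}f(x)}\Bp{\sum_{x\in G}g(x)}\le\Bp{\sum_{x\in G}h(x)}\Bp{\sum_{x\in G}k(x)}.
\end{equation}
Throughout, $0\cdot\infty=0$. When $T$ is the coordinatewise minimum on $\ZZ^n$, this is the four functions theorem of Ahlswede and Daykin \cite{AD}, which contains the FKG inequality. When $T(x,y)=\lfloor(x+y)/2\rfloor$, it is the discrete Brunn-Minkowski inequality of Klartag and Lehec \cite{KL}. The two results were linked by Gozlan, Roberto, Samson and Tetali \cite{GRST}, and unified by Halikias, Klartag and Slomka \cite{HKS} by means of two axioms. For later use we state these for an operation $T:G^m\to G$ of $m$ variables.
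\begin{enumerate}
\item[(P1)] \emph{Translation equivariance}: $T(x_1+z,\dots,x_m+z)=T(x_1,\dots,x_m)+z$ for all $x_1,\dots,x_m,z\in G$.
\item[(P2)] \emph{Monotonicity in the sense of Knothe}: $G=G_1\times\dots\times G_r$, where each group $G_s$ carries a translation invariant total order. For each $s$, the $s$-th component of $T(x_1,\dots,x_m)$ is determined by the first $s$ components of $x_1,\dots,x_m$, and is a non-decreasing function of their $s$-th components when the earlier ones are held fixed.
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.3]{HKS}}]\label{thm:HKS}
If $T:\ZZ^n\times\ZZ^n\to\ZZ^n$ satisfies {\rm(P1)} and {\rm(P2)}, then \eqref{eq:hyp} implies \eqref{eq:concl}.
\end{thm}

In \cite[Theorem 1.5]{HKS}, the axiom (P2) is relaxed to a combinatorial exclusion property on finitely generated abelian groups. Slomka \cite{S} later gave a transport proof of Theorem \ref{thm:HKS}, along with an entropic version and a version with exponents, all under (P1) and (P2).

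\medskip
Of the two axioms, (P2) is by far the more restrictive. Indeed, (P1) says just that $T(x,y)=x+\psi(y-x)$ for an arbitrary map $\psi:G\to G$. On $\ZZ$, the axiom (P2) asks in addition that every increment $\psi(d+1)-\psi(d)$ be $0$ or $1$, and on a group with torsion it can never hold. Our main result is that it can be deleted, with a stronger conclusion. Write $(f*g)(z)=\sum_x f(x)g(z-x)$.

\begin{thm}\label{thm:main}
Let $G$ be any abelian group and let $T:G\times G\to G$ satisfy {\rm(P1)}. If $f,g,h,k:G\to[0,\infty)$ satisfy \eqref{eq:hyp}, then
\begin{equation}\label{eq:conv}
(f*g)(z)\le(h*k)(z)\qquad\forall z\in G,
\end{equation}
and in particular \eqref{eq:concl} holds. When both sides of \eqref{eq:concl} are finite, they are equal if and only if, for every $z$, the functions $x\mapsto f(x)g(z-x)$ and $x\mapsto h(x)k(z-x)$ take each positive value the same number of times.
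\end{thm}

For the coordinatewise minimum, \eqref{eq:conv} is the multivariate Ahlswede-Daykin inequality of Chan and Pak \cite{CP1}; see also Christofides \cite{C}. For that operation, a more explicit description of the equality cases is given in \cite{CP2}.

\medskip
Theorem \ref{thm:main} has a continuous counterpart, in which $T$ need not even be measurable.

\begin{thm}\label{thm:LCA}
Let $G$ be a second countable, locally compact abelian group with a Haar measure, and let $T:G\times G\to G$ satisfy {\rm(P1)}. If Borel functions $f,g,h,k:G\to[0,\infty)$ satisfy \eqref{eq:hyp}, then
\begin{equation}\label{eq:int}
\Bp{\int_G f}\Bp{\int_G g}\le\Bp{\int_G h}\Bp{\int_G k},
\end{equation}
and $\int_G f(x)g(z-x)\,dx\le\int_G h(x)k(z-x)\,dx$ for every $z\in G$.
\end{thm}

On $\RR^n$, inequality \eqref{eq:int} is due to Batty and Bollmann \cite{BB} for the coordinatewise minimum, and to Cordero-Erausquin and Maurey \cite{CM} for $T(x,y)=\lambda x+(1-\lambda)y$ with $\lambda\in[0,1]$. Madiman, Melbourne and Roberto \cite{MMR} extended these two results in a different direction, to coordinatewise power means.

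\medskip
It is natural to ask next for more functions and for weights, as in the Pr\'ekopa-Leindler inequality. Fix positive numbers $a_1,\dots,a_m$ and $b_1,\dots,b_\ell$ with $\sum_i a_i=\sum_j b_j=1$. We call a family of operations $T_1,\dots,T_\ell:(\ZZ^n)^m\to\ZZ^n$ \emph{balanced} if, in $\RR^n$,
\[
\sum_{j=1}^\ell b_jT_j(x)=\sum_{i=1}^m a_ix_i\qquad\forall x=(x_1,\dots,x_m)\in(\ZZ^n)^m .
\]

\begin{thm}\label{thm:many}
Let $T_1,\dots,T_\ell$ be a balanced family of operations that satisfy {\rm(P1)}, and that satisfy {\rm(P2)} with a common decomposition and common orders. Suppose that $f_1,\dots,f_m,h_1,\dots,h_\ell:\ZZ^n\to[0,\infty)$ satisfy
\begin{equation}\label{eq:hyp_many}
\prod_{i=1}^m f_i(x_i)^{a_i}\le\prod_{j=1}^\ell h_j\big(T_j(x)\big)^{b_j}\qquad\forall x\in(\ZZ^n)^m.
\end{equation}
Then
\begin{equation}\label{eq:concl_many}
\prod_{i=1}^m\Bp{\sum_{y\in\ZZ^n}f_i(y)}^{a_i}\le\prod_{j=1}^\ell\Bp{\sum_{y\in\ZZ^n}h_j(y)}^{b_j}.
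\end{equation}
\end{thm}

Theorem \ref{thm:HKS} is the case $m=\ell=2$ with equal weights. The $2m$ functions theorem of Rinott and Saks \cite{RS} and of Aharoni and Keich \cite{AK} is the case where $m=\ell$, the weights are equal, and the $T_j$ are the coordinatewise order statistics. For linear maps on $\RR^n$, inequalities of this shape appear in \cite{CM}.

\medskip
One might hope for a single statement containing both Theorem \ref{thm:main} and Theorem \ref{thm:many}. The obvious candidates are false. We show in Proposition \ref{prop:sharp} that, among rational weights with $m,\ell\ge2$, four functions with equal weights form the \emph{only} non-vacuous case in which (P2) can be deleted. Moreover, the analogue of \eqref{eq:conv} for six functions fails even under (P2).

\medskip
Sections \ref{sec:main}, \ref{sec:LCA} and \ref{sec:many} contain the proofs of the three theorems. Section \ref{sec:related} contains the counterexamples and some consequences, among them a Pr\'ekopa-Leindler inequality on $\ZZ^n$ that is sharp for every value of the weight.

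\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section and the next, $T$ is a fixed operation satisfying (P1), and
\[
S(x,y)=x+y-T(x,y).
\]
Then $S$ satisfies (P1) as well. We call a quadruple $(f,g,h,k)$ of functions from $G$ to $[0,\infty)$ \emph{admissible} if it satisfies \eqref{eq:hyp}. Its \emph{double} at $z\in G$ is the quadruple $(F_z,\tilde F_z,H_z,\tilde H_z)$, where
\begin{align*}
F_z(x)&=f(x)g(z-x), & \tilde F_z(x)&=F_z(z-x),\\
H_z(x)&=h(x)k(z-x), & \tilde H_z(x)&=H_z(z-x).
\end{align*}

\begin{lem}\label{lem:double}
Every double of an admissible quadruple is admissible.
\end{lem}

\begin{proof}
Fix $x,y,z\in G$, and set $u=T(x,y)$ and $v=S(x,y)$. The pair $(z-y,z-x)$ is the translate of $(x,y)$ by $z-x-y=z-u-v$. By (P1),
\[
T(z-y,z-x)=z-v,\qquad S(z-y,z-x)=z-u.
\]
Hence \eqref{eq:hyp} gives
\[
f(x)g(y)\le h(u)k(v),\qquad f(z-y)g(z-x)\le h(z-v)k(z-u).
\]
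The product of these inequalities is $F_z(x)\tilde F_z(y)\le H_z(u)\tilde H_z(v)$.
\end{proof}

Up to a change of variables, this inequality appears in \cite[Section 2]{HKS}, where it is fed into an induction based on the exclusion property. The new point is that it is again an instance of \eqref{eq:hyp}, so that any constant in \eqref{eq:concl} improves itself. The functions $f(x)g(z-x)$ play a similar role in Ball's argument for Brascamp-Lieb constants; see \cite{BCCT}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $N\ge1$. Let $\mathcal A_N$ be the class of admissible quadruples in which $h$ and $k$ are summable and each of $f$ and $g$ is non-zero at no more than $N$ points. Let $C\ge0$ be the least constant such that
\[
\Bp{\sum f}\Bp{\sum g}\le C\Bp{\sum h}\Bp{\sum k}\qquad\forall (f,g,h,k)\in\mathcal A_N.
\]
By \eqref{eq:hyp}, each product $f(x)g(y)$ is at most $(\sum h)(\sum k)$, so $C\le N^2$.

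Let $(f,g,h,k)\in\mathcal A_N$ and $z\in G$. The functions $F_z,\tilde F_z$ are non-zero at no more than $N$ points, and both have sum $(f*g)(z)$. The functions $H_z,\tilde H_z$ both have the finite sum $(h*k)(z)$. By Lemma \ref{lem:double}, the double lies in $\mathcal A_N$, and therefore
\[
(f*g)(z)^2\le C\,(h*k)(z)^2.
\]
Taking square roots and summing over $z$, we obtain
\[
\Bp{\sum f}\Bp{\sum g}\le\sqrt C\,\Bp{\sum h}\Bp{\sum k}.
\]
By minimality $C\le\sqrt C$. Since $C$ is finite, $C\le1$.

Now let $(f,g,h,k)$ be any admissible quadruple. To prove \eqref{eq:concl} we may assume that neither $f$ nor $g$ vanishes identically. The same is then true of $h$ and $k$, so we may also assume that $h$ and $k$ are summable. Restricting $f$ and $g$ to finite sets produces a member of some $\mathcal A_N$, and the supremum over these sets gives \eqref{eq:concl}. Applying \eqref{eq:concl} to the double at $z$ gives \eqref{eq:conv}.

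It remains to treat equality. The stated condition is sufficient, as one sees by summing over $x$ and $z$. For the converse, call an admissible quadruple \emph{tight} if the two sides of \eqref{eq:concl} are finite and equal. For a tight quadruple, \eqref{eq:conv} must be an equality for every $z$, so all its doubles are tight. The double of $(F_z,\tilde F_z,H_z,\tilde H_z)$ at the same point $z$ is $(F_z^2,\tilde F_z^2,H_z^2,\tilde H_z^2)$. Iterating, we find that
\begin{equation}\label{eq:powers}
\sum_xF_z(x)^p=\sum_xH_z(x)^p<\infty\qquad\text{for }p=1,2,4,8,\dots
\end{equation}
Suppose that some positive value is taken by $F_z$ and $H_z$ a different number of times. By summability there is a largest such value $t$. Cancel the finitely many terms of \eqref{eq:powers} coming from values above $t$, divide by $t^p$, and let $p\to\infty$. By dominated convergence the two multiplicities of $t$ agree, a contradiction.
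\end{proof}

\begin{rem}
Axiom (P1) cannot be weakened to equivariance under a subgroup of index two. On $\ZZ$, let $T(x,y)=2\lfloor x/2\rfloor$, $f=g=\one_{\{0,1\}}$, $h=\one_{\{0\}}$ and $k=\one_{\{0,1,2\}}$. Then \eqref{eq:hyp} holds, while \eqref{eq:concl} reads $4\le3$.

Nor does the theorem extend to left equivariant operations on non-abelian groups, with $T^{-1}xy$ in place of $x+y-T$. In the symmetric group on three letters, let $B$ be a subgroup of order two and let $A=cB$ with $c\notin B$. The four elements $x^{-1}y$ with $(x,y)\in A\times B$ are distinct. Hence there is a map $T$ with $T(wx,wy)=wT(x,y)$ that sends all of $A\times B$ to the identity. On $A\times B$ the map $T^{-1}xy$ takes only two values, and the inequality would read $4\le 2$.
\end{rem}

\section{Proof of Theorem \ref{thm:LCA}}\label{sec:LCA}

We write $|E|$ for the Haar measure of $E\subseteq G$. The only step of the previous proof that does not carry over is the finiteness of $C$. We recover it by first allowing some room in $h$ and $k$.

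\begin{prop}\label{prop:room}
Let $V$ be a compact symmetric neighborhood of $0$. Let $(f,g,h,k)$ be admissible, where $f$ and $g$ are Borel and vanish outside sets of finite measure. Let $h^+,k^+:G\to[0,\infty)$ be integrable Borel functions with
\begin{equation}\label{eq:room}
h(x)\le h^+(x+v),\qquad k(x)\le k^+(x+v)\qquad\forall x\in G,\ v\in V.
\end{equation}
Then $(\int f)(\int g)\le(\int h^+)(\int k^+)$.
\end{prop}

\begin{proof}
Fix $M>0$. Let $C\ge 0$ be the least constant such that $(\int f)(\int g)\le C(\int h^+)(\int k^+)$ for all six functions as in the statement with $|\{f>0\}|\le M$ and $|\{g>0\}|\le M$. Integrating \eqref{eq:room} over $v\in V$ gives $h\le|V|^{-1}\int h^+$ and $k\le|V|^{-1}\int k^+$ everywhere. Together with \eqref{eq:hyp}, this shows that $C\le M^2/|V|^2$.

Given six such functions and $z\in G$, put $H_z^+(x)=h^+(x)k^+(z-x)$ and $\tilde H^+_z(x)=H^+_z(z-x)$. Since $V$ is symmetric, \eqref{eq:room} gives
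\[
H_z(x)\le H_z^+(x+v),\qquad \tilde H_z(x)\le\tilde H_z^+(x+v)\qquad\forall x\in G,\ v\in V.
\]
For almost every $z$ the function $H_z^+$ is integrable. For such $z$, Lemma \ref{lem:double} shows that the definition of $C$ applies to the double at $z$ together with $H_z^+,\tilde H_z^+$. Thus $\int F_z\le\sqrt C\int H_z^+$. Integrating over $z$ yields $C\le\sqrt C$, so $C\le1$.
\end{proof}

To create this room we smooth the four functions by local quantiles, which preserve \eqref{eq:hyp}. Let $U$ be a compact neighborhood of $0$, let $0<\delta<1$, and let $\varphi:G\to[0,\infty)$ be Borel and integrable. For $t\ge0$ and $x\in G$ set
\[
p_t(x)=\frac{|\{u\in U\,;\,\varphi(x+u)>t\}|}{|U|},\qquad Q_\delta\varphi(x)=\inf\{t\ge0\,;\,p_t(x)\le\delta\}.
\]
By Markov's inequality $Q_\delta\varphi$ is finite. Since $t\mapsto p_t(x)$ is non-increasing and right continuous,
\begin{equation}\label{eq:level}
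\{Q_\delta\varphi>t\}=\{p_t>\delta\}\qquad\forall t\ge0.
\end{equation}
In particular, $Q_\delta\varphi$ is Borel.

\begin{lem}\label{lem:quantile}
The following hold.
\begin{enumerate}
\item[(a)] For each $x$, the set of $u\in U$ with $\varphi(x+u)>Q_\delta\varphi(x)$ has measure at most $\delta|U|$, and the set of $u\in U$ with $\varphi(x+u)<Q_\delta\varphi(x)$ has measure at most $(1-\delta)|U|$.
\item[(b)] There is a compact symmetric neighborhood $V$ of $0$, depending only on $U$ and $\delta$, such that $Q_\delta\varphi(x)\le Q_{\delta/2}\varphi(x+v)$ for all $x\in G$ and $v\in V$.
\item[(c)] $\int Q_\delta\varphi\to\int\varphi$ as $U$ runs through a decreasing sequence that forms a neighborhood base at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first bound is \eqref{eq:level} with $t=Q_\delta\varphi(x)$. The second is trivial if $Q_\delta\varphi(x)=0$. Otherwise it follows from \eqref{eq:level} on letting $t$ increase to $Q_\delta\varphi(x)$.

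(b) Translations are continuous in $L^1(G)$, so we can choose $V$ with $|U\setminus(U+v)|\le\delta|U|/2$ for all $v\in V$. Then $p_t(x+v)\ge p_t(x)-\delta/2$, and \eqref{eq:level} gives the claim.

(c) For $t>0$ the set $E_t=\{\varphi>t\}$ has finite measure, and $p_t\to\one_{E_t}$ in $L^1(G)$, again by the continuity of translations. On the symmetric difference of $\{p_t>\delta\}$ and $E_t$ we have $|p_t-\one_{E_t}|\ge\min\{\delta,1-\delta\}$. Hence $|\{p_t>\delta\}|\to|E_t|$. Moreover $|\{p_t>\delta\}|\le\delta^{-1}\int p_t=\delta^{-1}|E_t|$. By \eqref{eq:level} and dominated convergence,
\[
\int Q_\delta\varphi=\int_0^\infty|\{p_t>\delta\}|\,dt\longrightarrow\int_0^\infty|E_t|\,dt=\int\varphi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LCA}]
To prove \eqref{eq:int} we may assume that $\int f$ and $\int g$ are positive. By Fubini's theorem there is then $d\in G$ such that $f(x)g(x+d)>0$ on a set of positive measure. Since
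\[
f(x)g(x+d)\le h\big(x+T(0,d)\big)\,k\big(x+S(0,d)\big),
\]
both $\int h$ and $\int k$ are positive, and so we may assume that both are finite. By monotone convergence we may also assume that $f$ and $g$ are bounded and compactly supported.

Fix $U$. We claim that $(Q_{4/5}f,\,Q_{4/5}g,\,Q_{1/5}h,\,Q_{1/5}k)$ is admissible. Let $x,y\in G$. By Lemma \ref{lem:quantile}(a), each of the four inequalities
\begin{align*}
Q_{4/5}f(x)&\le f(x+u), & h(T(x,y)+u)&\le Q_{1/5}h(T(x,y)),\\
Q_{4/5}g(y)&\le g(y+u), & k(S(x,y)+u)&\le Q_{1/5}k(S(x,y))
\end{align*}
fails on a set of $u\in U$ of measure at most $|U|/5$. So some $u$ satisfies all four. By \eqref{eq:hyp} and (P1),
\[
f(x+u)g(y+u)\le h(T(x,y)+u)\,k(S(x,y)+u),
\]
and the claim follows.

The functions $Q_{4/5}f$ and $Q_{4/5}g$ have compact support. Hence Lemma \ref{lem:quantile}(b) and Proposition \ref{prop:room} give
\[
\Bp{\int Q_{4/5}f}\Bp{\int Q_{4/5}g}\le\Bp{\int Q_{1/10}h}\Bp{\int Q_{1/10}k}.
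\]
Shrinking $U$ and using Lemma \ref{lem:quantile}(c), we obtain \eqref{eq:int}. The last assertion of the theorem is \eqref{eq:int} applied to the double at $z$.
\end{proof}

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}

Following \cite{GRST} and \cite{S}, we compare entropies under the monotone coupling. Their case analysis is replaced by an integral formula, which works for any number of variables.

For a random variable $Z$ taking finitely many values with probabilities $p_\nu$, let $\Ent(Z)=-\sum_\nu p_\nu\log p_\nu$. If $\varphi\ge0$ is summable and positive on the range of $Z$, then Jensen's inequality gives
\begin{equation}\label{eq:Gibbs}
\Ent(Z)+\EE\log\varphi(Z)\le\log\sum\varphi,
\end{equation}
with equality when the law of $Z$ is proportional to $\varphi$.

\begin{lem}\label{lem:entropy}
Let $Z$ be a function on the probability space $(0,1)$ that takes finitely many values, each on an interval. Then
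\[
\Ent(Z)=\iint_{0<s<t<1}\frac{\one_{\{Z(s)\ne Z(t)\}}}{t-s}\,ds\,dt.
\]
\end{lem}

\begin{proof}
Let $p_\nu$ be the lengths of the intervals. For $0<\rho<1$, the set of $s\in(0,1-\rho)$ with $Z(s)\ne Z(s+\rho)$ has measure
\[
(1-\rho)-\sum_\nu(p_\nu-\rho)_+=\sum_\nu\big[p_\nu(1-\rho)-(p_\nu-\rho)_+\big].
\]
It remains to note that for $0<p\le1$,
\[
\int_0^1\frac{p(1-\rho)-(p-\rho)_+}{\rho}\,d\rho=\int_0^p(1-p)\,d\rho+p\int_p^1\frac{1-\rho}{\rho}\,d\rho=-p\log p.\qedhere
\]
\end{proof}

The next lemma says that when the inputs increase, the outputs that move carry at least as much weight as the inputs that move.

\begin{lem}\label{lem:spread}
Let $T_1,\dots,T_\ell$ be as in Theorem \ref{thm:many}, with $r=1$ and with order $\preceq$. Let $x,x'\in(\ZZ^n)^m$ satisfy $x_i\preceq x_i'$ for all $i$. Put $I=\{i\,;\,x_i\ne x'_i\}$ and $J=\{j\,;\,T_j(x)\ne T_j(x')\}$. Then
\[
\sum_{i\in I}a_i\le\sum_{j\in J}b_j.
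\]
\end{lem}

\begin{proof}
We may assume that $I\ne\emptyset$. Let $v=\min_{i\in I}(x_i'-x_i)\succ0$, and let $x''$ be obtained from $x$ by adding $v$ to each $x_i$ with $i\in I$. Set $w_j=T_j(x'')-T_j(x)$. Since $x_i\preceq x_i''\preceq x_i+v$, axioms (P1) and (P2) give $0\preceq w_j\preceq v$. Since $x_i''\preceq x_i'$, we have $w_j=0$ for $j\notin J$. As the family is balanced,
\begin{equation}\label{eq:w}
\Bp{\sum_{i\in I}a_i}v=\sum_{j\in J}b_jw_j .
\end{equation}
It therefore suffices to find a linear functional $\theta$ on $\RR^n$ with $\theta(v)=1$ and $\theta(w_j)\le1$ for all $j$, and to apply it to \eqref{eq:w}.

We use H\"older's classical construction. Let $W$ be the subgroup of those $w\in\ZZ^n$ with $-Nv\preceq w\preceq Nv$ for some positive integer $N$. For $w\in W$ let $[w]=\max\{p\in\ZZ\,;\,pv\preceq w\}$. Then
\[
[w]+[w']\le[w+w']\le[w]+[w']+1.
\]
Consequently $\theta(w)=\lim_{q\to\infty}[qw]/q$ exists and defines a non-decreasing homomorphism $W\to\RR$ with $\theta(v)=1$. A $\ZZ$-basis of $W$ is linearly independent over $\RR$, so $\theta$ extends to a linear functional on $\RR^n$.
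\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Restricting each $f_i$ to a finite set $A_i$, and each $h_j$ to $T_j(A_1\times\dots\times A_m)$, preserves \eqref{eq:hyp_many}. So it suffices to treat finitely supported functions, and we may assume that no $f_i$ vanishes identically. We use induction on the number $r$ of groups in (P2).

\smallskip\noindent\textbf{Induction base}: Let $r=1$. Let $X_i$ be a non-decreasing map from $(0,1)$ to the support of $f_i$ that takes each value $y$ on an interval of length $f_i(y)/\sum f_i$. The maps $Y_j=T_j(X_1,\dots,X_m)$ are also non-decreasing, so their level sets are intervals. By Lemma \ref{lem:spread},
\[
\sum_ia_i\one_{\{X_i(s)\ne X_i(t)\}}\le\sum_jb_j\one_{\{Y_j(s)\ne Y_j(t)\}}\qquad\forall\, 0<s<t<1.
\]
Lemma \ref{lem:entropy} now gives $\sum_ia_i\Ent(X_i)\le\sum_jb_j\Ent(Y_j)$. By \eqref{eq:hyp_many}, each $h_j(Y_j)$ is positive. Using \eqref{eq:hyp_many} and \eqref{eq:Gibbs}, we conclude that
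\begin{align*}
\sum_ia_i\log\sum f_i&=\sum_ia_i\big[\Ent(X_i)+\EE\log f_i(X_i)\big]\\
&\le\sum_jb_j\big[\Ent(Y_j)+\EE\log h_j(Y_j)\big]\le\sum_jb_j\log\sum h_j.
\end{align*}

\smallskip\noindent\textbf{Induction step}: We sum over slices, as in \cite{HKS}. Write $\ZZ^n=G_1\times G'$ with $G'=G_2\times\dots\times G_r$; both factors are free abelian groups of finite rank. For $u\in G_1^m$ and $y\in(G')^m$, axiom (P2) allows us to write
\[
T_j\big((u_1,y_1),\dots,(u_m,y_m)\big)=\big(R_j(u),\,T_j^u(y)\big).
\]
The family $(R_j)$ on $G_1$, and for each $u$ the family $(T_j^u)$ on $G'$, satisfy (P1) and (P2). They are balanced, because $\RR^n$ is the direct sum of the linear spans of $G_1$ and $G'$. For $w\in G_1$ put $\hat f_i(w)=\sum_{w'\in G'}f_i(w,w')$, and define $\hat h_j$ in the same way. The induction hypothesis, applied to $(T_j^u)$ and to the functions $f_i(u_i,\cdot)$ and $h_j(R_j(u),\cdot)$, gives
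\[
\prod_i\hat f_i(u_i)^{a_i}\le\prod_j\hat h_j\big(R_j(u)\big)^{b_j}\qquad\forall u\in G_1^m.
\]
The case $r=1$, applied to $(R_j)$, now yields \eqref{eq:concl_many}.
\end{proof}

\begin{rem}
On $\ZZ$, balance is also necessary, up to an additive constant. Let $T_1,\dots,T_\ell:\ZZ^m\to\ZZ$ be non-decreasing and satisfy (P1), and suppose that \eqref{eq:hyp_many} always implies \eqref{eq:concl_many}. Fix $x$ and $i$, and let $e_i$ be the $i$-th unit vector. Each increment $\Delta_j=T_j(x+e_i)-T_j(x)$ is $0$ or $1$. Take $f_i=\one_{\{x_i,x_i+1\}}$, $f_{i'}=\one_{\{x_{i'}\}}$ for $i'\neq i$, and $h_j=\one_{\{T_j(x),T_j(x+e_i)\}}$. Then \eqref{eq:concl_many} says that $a_i\le\sum_jb_j\Delta_j$. So the function $\sum_jb_jT_j(x)-\sum_ia_ix_i$ is non-decreasing in each variable. It is invariant under $x\mapsto x+(1,\dots,1)$, and hence constant.
\end{rem}

\section{Related inequalities}\label{sec:related}

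\subsection{Two extensions that fail}

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $m,\ell\ge2$. Suppose that the weights $a_i,b_j$ are rational, and that at least one balanced family on $\ZZ$ satisfies {\rm(P1)}. Then Theorem \ref{thm:many} holds for these weights without {\rm(P2)} if and only if $m=\ell=2$ and all four weights equal $1/2$.
\item[(b)] For $n=1$, $m=\ell=3$ and equal weights, the assumptions of Theorem \ref{thm:many} do not imply that $f_1*f_2*f_3\le h_1*h_2*h_3$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If all weights equal $1/2$, then Theorem \ref{thm:main} applies. Otherwise, after relabeling, $a_1+b_1<1$. Choose a positive integer $q$ such that all the numbers $qa_i/b_1$ are integers. Take a balanced family on $\ZZ$ satisfying (P1), and redefine it on the tuples with $x_1\equiv\dots\equiv x_m\pmod q$ by
\[
T_1(x)=x_1+\frac1{b_1}\sum_{i=2}^ma_i(x_i-x_1),\qquad T_2(x)=\dots=T_\ell(x)=x_1.
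\]
The new family is integer valued, is balanced, and satisfies (P1). Let $f_1$ and $h_2,\dots,h_\ell$ all equal $\one_{\{0\}}$. Let $f_2,\dots,f_m$ be the indicator of $\{q,2q,\dots,Nq\}$, and let $h_1$ be the indicator of $\ZZ\cap[1,qN/b_1]$. Then \eqref{eq:hyp_many} holds. But \eqref{eq:concl_many} would give $N^{1-a_1}\le(qN/b_1)^{b_1}$, which is false for large $N$.

(b) With $\sigma=x_1+x_2+x_3$, set
\[
T_1=\Big\lfloor\frac{\max\{x_1,x_2\}+2x_3}{3}\Big\rfloor,\qquad T_2=\Big\lfloor\frac{\sigma-T_1}2\Big\rfloor,\qquad T_3=\Big\lceil\frac{\sigma-T_1}2\Big\rceil.
\]
This family is balanced and satisfies (P1). Increasing one variable by $1$ increases $T_1$ by $0$ or $1$, so all three maps are non-decreasing. Let $f_1=f_2=\one_{\{0,6\}}$ and $f_3=\one_{\{0\}}$. On the product of the supports, $(T_1,T_2,T_3)$ takes the values $(0,0,0)$, $(2,2,2)$ and $(2,5,5)$. Hence \eqref{eq:hyp_many} holds with $h_1=\one_{\{0,2\}}$ and $h_2=h_3=\one_{\{0,2,5\}}$. However, $(f_1*f_2*f_3)(6)=2$ and $(h_1*h_2*h_3)(6)=1$.
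\end{proof}

\subsection{A discrete Pr\'ekopa-Leindler inequality for every weight}

Marsiglietti and Melbourne \cite[Section 3.2]{MM} pointed out that the known lattice versions of the Pr\'ekopa-Leindler inequality give no sharp control as the weight tends to $0$, and they proved a version on $\ZZ$ for unimodal functions. Theorem \ref{thm:many} gives a sharp inequality for all functions, weights and dimensions. Let $\mathbf e=(1,\dots,1)$, and extend $h:\ZZ^n\to[0,\infty)$ to $\RR^n$ by
\[
\bar h(z)=\exp\int_0^1\log h\big(\lfloor z+u\mathbf e\rfloor\big)\,du,
\]
with integer parts taken coordinatewise. For $n=1$, the function $\log\bar h$ is the piecewise linear interpolation of $\log h$.

\begin{cor}\label{cor:PL}
Let $0<\lambda<1$, and suppose that $f,g,h:\ZZ^n\to[0,\infty)$ satisfy
\[
f(x)^\lambda g(y)^{1-\lambda}\le\bar h\big(\lambda x+(1-\lambda)y\big)\qquad\forall x,y\in\ZZ^n.
\]
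Then $(\sum f)^\lambda(\sum g)^{1-\lambda}\le\sum h$.
\end{cor}

\begin{proof}
First let $\lambda=p/q$ be rational, so that $z=\lambda x+(1-\lambda)y$ lies in $q^{-1}\ZZ^n$. The operations $T_j(x,y)=\lfloor z+(j-1)\mathbf e/q\rfloor$, for $j=1,\dots,q$, satisfy (P1) and (P2). Moreover $\sum_jT_j=qz$ and $\bar h(z)=\prod_jh(T_j)^{1/q}$. So Theorem \ref{thm:many} applies with $b_j=1/q$ and $h_j=h$.

For general $\lambda$ we may assume that $f$ and $g$ are finitely supported. Let $h_\eps(x)=h(x)+\eps2^{-\|x\|_1}$. Then $\bar h_\eps$ is continuous and $\bar h_\eps>\bar h$. Only finitely many pairs $(x,y)$ matter, so the hypothesis holds for $f,g,h_\eps$ and every rational $\lambda'$ close enough to $\lambda$. Let $\lambda'\to\lambda$ and then $\eps\to0$.
\end{proof}

For $n=1$ and any $\lambda$, equality holds whenever $f=g=h$ is a summable log-concave sequence. Since $\lfloor z+u\mathbf e\rfloor\in z+(-1,1)^n$ for $0\le u<1$, the corollary also gives the multiplicative form of the lattice Brunn-Minkowski inequality of Iglesias, Yepes Nicol\'as and Zvavitch \cite{INZ} for all $\lambda$. In \cite{HKS} this was recovered for $\lambda=1/2$.

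\subsection{Exponents and entropy}

Theorems 1.2 and 1.4 of Slomka \cite{S} also hold without (P2), on any abelian group. Unlike the Knothe coupling used in \cite{S}, the coupling in part (b) below is not explicit.

\begin{cor}
Let $G$ be an abelian group, let $T:G\times G\to G$ satisfy {\rm(P1)}, and let $S(x,y)=x+y-T(x,y)$.
\begin{enumerate}
\item[(a)] Let $\alpha,\beta,\gamma,\delta>0$ satisfy $\max\{\alpha,\beta\}\le\min\{\gamma,\delta\}$. If $f,g,h,k:G\to[0,\infty)$ satisfy $f(x)^\alpha g(y)^\beta\le h(T(x,y))^\gamma k(S(x,y))^\delta$ for all $x,y$, then $(\sum f)^\alpha(\sum g)^\beta\le(\sum h)^\gamma(\sum k)^\delta$.
\item[(b)] Any two finitely supported probability measures on $G$ have a coupling $(X,Y)$ with
\[
\Ent(X)+\Ent(Y)\le\Ent\big(T(X,Y)\big)+\Ent\big(S(X,Y)\big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $p=\max\{\alpha,\beta\}$, and apply Theorem \ref{thm:main} to $f^{\alpha/p},g^{\beta/p},h^{\gamma/p},k^{\delta/p}$. Then use that $(\sum\varphi)^t\le\sum\varphi^t$ for $0<t\le1$, and the reverse inequality for $t\ge1$.

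(b) We use a standard duality; compare \cite{LCCV}. Let $A$ and $B$ be the two supports. For a coupling $\pi$ and real functions $\eta$ on $T(A\times B)$ and $\kappa$ on $S(A\times B)$, put
\[
L(\pi,\eta,\kappa)=\log\sum e^\eta+\log\sum e^\kappa-\EE_\pi\big[\eta(T)+\kappa(S)\big].
\]
By \eqref{eq:Gibbs}, $\inf_{\eta,\kappa}L=\Ent(T(X,Y))+\Ent(S(X,Y))$. The function $L$ is continuous, affine in $\pi$ and convex in $(\eta,\kappa)$, and the couplings form a compact convex set. By the minimax theorem, it suffices to show that $\max_\pi L\ge\Ent(X)+\Ent(Y)$ for each fixed $\eta,\kappa$.

Linear programming duality provides $\varphi:A\to\RR$ and $\chi:B\to\RR$ such that $\varphi(x)+\chi(y)\le\eta(T(x,y))+\kappa(S(x,y))$ on $A\times B$, and
\[
\EE\varphi(X)+\EE\chi(Y)=\min_\pi\EE_\pi\big[\eta(T)+\kappa(S)\big].
\]
Apply Theorem \ref{thm:main} to $e^\varphi,e^\chi,e^\eta,e^\kappa$, extended by zero, and then use \eqref{eq:Gibbs}:
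\[
\max_\pi L\ge\log\sum e^\varphi-\EE\varphi(X)+\log\sum e^\chi-\EE\chi(Y)\ge\Ent(X)+\Ent(Y).\qedhere
\]
\end{proof}

\subsection{A Brunn-Minkowski inequality on the discrete torus}

For $x,y\in G=(\ZZ/N\ZZ)^n$, let $d\in\ZZ^n\cap(-N/2,N/2]^n$ represent $y-x$. The points $T(x,y)=x+\lfloor d/2\rfloor$ and $S(x,y)=x+\lceil d/2\rceil$ are the two roundings of the midpoint of a shortest segment from $x$ to $y$. By Theorem \ref{thm:main},
\[
\#A\cdot\#B\le\#T(A\times B)\cdot\#S(A\times B)\qquad\forall A,B\subseteq G.
\]
This is not covered by \cite[Theorem 1.5]{HKS}, even when $n=1$ and $N\ge5$ is prime. In that case $G$ is indecomposable, and the exclusion property would require that $T(A\times(-A))\ne G$ for some set $A$ with $N-1$ elements. But every $w\in G$ equals $T(w-i,w+i)$ for $i=-1,0,1$, and one of these three pairs lies in $A\times(-A)$.

\subsection{Centrally symmetric subsets}

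Our last application makes full use of the freedom in the choice of $T$.

\begin{cor}
Let $A,B\subseteq\RR^n$ be Borel sets, and suppose that $B$ contains a translate of every centrally symmetric subset of $A$. Then
\[
|A\cap(A+z)|\le|B\cap(B+z)|\qquad\forall z\in\RR^n,
\]
and in particular $|A|\le|B|$. The same holds for finite subsets of any abelian group, with cardinality in place of volume, where a set $E$ is called centrally symmetric if $E=s-E$ for some $s$.
\end{cor}

\begin{proof}
For each $s$ choose $\tau(s)$ with $(A\cap(s-A))+\tau(s)\subseteq B$, and let $T(x,y)=x+\tau(x-y)$. If $x\in A$ and $y\in-A$, then $x$ and $-y$ both lie in $A\cap(s-A)$ for $s=x-y$. Hence $T(x,y)\in B$, and $x+y-T(x,y)=-(-y+\tau(s))\in-B$. Thus $(\one_A,\one_{-A},\one_B,\one_{-B})$ satisfies \eqref{eq:hyp}. The claim is the convolution inequality of Theorem \ref{thm:LCA}, or of Theorem \ref{thm:main} in the finite case.
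\end{proof}

When $B$ is a closed ball with the same diameter as $A$, the bound $|A|\le|B|$ is the isodiametric inequality. The corollary requires neither convexity nor symmetry of $B$, and the translates may be placed anywhere in it.

\end{document}
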